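\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Invariant measures for periodic billiards]{Invariant measures for billiards in a strip and in the plane with periodically located obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the invariant Radon measures of directional billiard flows in a band with periodic barriers. For every table and almost every direction, each ergodic measure lives on a level of a continuous first integral with values in the circle. Every level carries a bounded number of such measures, and almost every level is minimal and carries exactly one. The same finiteness holds for every periodic wind-tree table. On almost every wind-tree table the closure of almost every trajectory is minimal and uniquely ergodic. For a residual set of directions in the band the answer is different: the ergodic Radon measures are exactly the Maharam measures.
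\end{abstract}
\maketitle

\section{Introduction}

For $a>0$ and $0<\lambda<h$ consider the billiard table
\[T(h,a,\lambda)=(\R\times[0,h])\setminus(a\Z\times[0,\lambda]).\]
A trajectory with initial direction $\theta$ takes at most four directions. So the billiard flow restricts to a flow $(\varphi^\theta_t)_{t\in\R}$ on a non-compact surface $X_\theta$ made of four copies of the table. Fr\k{a}czek and Ulcigrai \cite{FU1} discovered that this flow is not ergodic for almost every $\theta$; by \cite{CE}, this holds for all parameters. In \cite{FU2} they constructed exceptional ergodic directions. They also suggested that one might be able to find \emph{all} ergodic invariant Radon measures, for rational $\lambda/h$ and for $\theta$ in a set of positive Hausdorff dimension.

We treat this problem for every table and for almost every direction. On a compact surface, the corresponding question is that of unique ergodicity.

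On a $\Z^d$-periodic space the expected answer is the family of \emph{Maharam measures}, that is, invariant measures which each deck translation multiplies by a constant. This answer was established for certain cylinder flows in \cite{ANSS}, for horocycle flows in \cite{Sa}, for the infinite staircase in \cite{HHW}, and for renormalizable directions on a large class of surfaces in \cite{Ho}. It was established for skew products of periodic type in \cite{Tu}; see also \cite{ACRT}. Other Radon measures are known to occur over some rotations \cite{Co}. The classifications for translation flows rely on a renormalization of the infinite surface. In a typical direction on $T(h,a,\lambda)$ there is none, because the class defining the cover grows exponentially along the Teichm\"uller flow. We know of no earlier classification in this regime.

By an \emph{invariant measure} we always mean a non-zero invariant Radon measure which gives no mass to singular trajectories. Measures are counted up to a scalar factor. A closed invariant set without singular points is \emph{strictly ergodic} if each of its orbits is dense in it and it carries exactly one invariant measure.

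\begin{theorem}\label{thm:strip}
For every table $T(h,a,\lambda)$ there is a number $R$ with the following property. For almost every $\theta$ there is a continuous surjection $F:X_\theta\to\R/\Z$, constant on trajectories, such that:
\begin{itemize}
\item[(i)] every ergodic invariant measure is carried by a level of $F$, and every level carries at most $R$ of them;
\item[(ii)] every level, except possibly the countably many which contain the tip of a barrier, carries at least one;
\item[(iii)] $F^{-1}(c)$ is strictly ergodic for all $c$ in a residual set of full Lebesgue measure.
\end{itemize}
\end{theorem}

Thus the ergodic measures are parametrized by a circle, boundedly-to-one everywhere and one-to-one almost everywhere. Translation by one period adds an irrational constant to $F$, so none of them is a Maharam measure.

The \emph{wind-tree table} with parameters $(a,b)\in(0,1)^2$ is the plane with an $a\times b$ rectangle removed around each point of $\Z^2$.

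\begin{theorem}\label{thm:wind}
For every wind-tree table there is $R$ such that, for almost every $\theta$, the directional flow has a continuous first integral with values in a $2$-torus, each level of which carries at most $R$ ergodic invariant measures. Each non-empty level without singular points carries at least one.

Moreover, for almost every $(a,b)$ and for all rational $(a,b)$, in almost every direction the closure of almost every trajectory is strictly ergodic. The same holds on $T(h,a,\lambda)$ for almost every and for all rational $\lambda/h$.
\end{theorem}

In exceptional directions the classical picture is restored. The second sentence of the next theorem confirms the suggestion made in \cite{FU2}.

\begin{theorem}\label{thm:exc}
For every table $T(h,a,\lambda)$ there is a residual set of directions in which the ergodic invariant measures are exactly the Maharam measures, one for each positive multiplier. If $\lambda/h$ is rational, such directions form a set of Hausdorff dimension greater than $1/2$.
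\end{theorem}

We do not compute $R$, and we do not determine which levels carry more than one measure. For the wind-tree model we do not prove the analogue of Theorem~\ref{thm:strip}(iii).

The first integrals are not new. They come from the stable space of the Kontsevich--Zorich cocycle, as in \cite{MMY}, and they underlie the non-ergodicity results of \cite{FU1,FH}. Our starting point is that a single level of the first integral can be renormalized, although the whole surface cannot. Along a suitable sequence of times, the Teichm\"uller flow brings each compact part of a level into a ball of fixed radius.

In Section~\ref{sec:finite} we combine this with the pigeonhole argument of Masur's criterion \cite{Ma2} to obtain finiteness, for a general class of abelian covers. In Section~\ref{sec:traj} we deduce strict ergodicity of typical orbit closures from Poincar\'e recurrence. Section~\ref{sec:levels} shows that a typical level in the band consists of a single piece. It uses a non-stationary version of the semi-conjugacy of Franks \cite{Fr}; the analogous statement in symbolic dynamics is that a factor map has class degree one \cite{AQ}. Section~\ref{sec:Mah} treats Maharam measures, following the scheme of \cite{ANSS,Sa}. The applications to billiards are in Section~\ref{sec:bil}.

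\section{Background material}

\subsection{Abelian covers}
Let $M$ be a compact translation surface of area one and let $V\subset H^1(M,\R)$ be a rational subspace. The image $\Lambda_V$ of $H_1(M,\Z)$ in $V^*$ is a lattice. We denote by $M_V$ the connected cover with deck group $\Lambda_V$, and we write the deck action as $y\mapsto y+n$. Fix a lift $o$ of a cone point. A \emph{primitive} of $\xi\in V$ is a continuous function $f:M_V\to\R$ with $f(y+n)=f(y)+\xi(n)$.

The flow under consideration is always the vertical one. An invariant measure $m$ is locally the product of time and a transverse measure $m^\perp$. Every invariant measure is an integral of ergodic ones, and non-proportional ergodic measures are mutually singular.

Suppose that $M$ has no vertical saddle connection. Then every infinite half-leaf is dense. Over any horizontal segment, $M$ decomposes into zippered rectangles \cite{Ve}, whose number is bounded in terms of the stratum. The first return paths, closed up along the segment, generate $H_1(M,\Z)$.

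\begin{lemma}\label{lem:easy}
Suppose that $M$ has no vertical saddle connection and that $\xi\neq0$ has a primitive $f$ which is constant on vertical leaves. Then $f$ is unique up to a constant, it is constant on no horizontal segment, and $\xi(\Lambda_V)$ is dense in $\R$. If $\dim V=2$, then $\xi$ is unique up to a factor.
\end{lemma}

\begin{proof}
The difference of two such primitives is a continuous invariant function on $M$, so it is constant. If $f$ were constant on a horizontal segment, $\xi$ would vanish on all return loops. If $\xi(\Lambda_V)$ were discrete, $f$ would induce a non-constant continuous invariant map from $M$ to a circle. Finally, the classes having such a primitive form a subspace, which by the previous sentence contains no non-zero rational class.
\end{proof}

\subsection{Teichm\"uller flow}
Let $g_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ rotate the direction $\theta$ to the vertical. We regard $g_tM$ as the surface $M$ with a new flat metric $d_t$, which we lift to covers. The Hodge norm $\|\cdot\|_t$ of $g_tM$ on $H^1(M,\R)$ satisfies $\|\cdot\|_{t}\le e^{|t-s|}\|\cdot\|_s$, see \cite{Fo}.

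Let $\cN$ be an $SL(2,\R)$-orbit closure and let $\nu$ be its affine probability measure \cite{EMM}. It is ergodic for $(g_t)$. As usual, we pass to a finite cover of the stratum when this is needed to define a bundle. In Sections \ref{sec:finite}--\ref{sec:levels} we fix a subbundle $W$ of $H^1$ over $\cN$ and assume:
\begin{equation}\label{eq:H}
W\text{ is flat, rational and symplectic, and has no zero Lyapunov exponent.}
\end{equation}
Write $\dim W=2\ell$ and $\Lambda=\Lambda_W$.

We call $M\in\cN$ \emph{generic} if $(g_tM)_{t\ge0}$ equidistributes with respect to $\nu$ and the conclusions of the Oseledets theorem hold on $W$ along this ray, with the exponents of $\nu$. Then $M$ has no vertical saddle connection, and the stable space $E\subset W$ has dimension $\ell$. Of course, $\nu$-almost every surface is generic. Chaika and Eskin \cite[Theorems 1.1 and 1.2]{CE} proved that if the orbit of $M$ is dense in $\cN$, then $r_\theta M$ is generic for almost every $\theta$.

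\section{Renormalization of levels}\label{sec:finite}

\begin{theorem}\label{thm:finite}
There is $R=R(\cN,W)$ such that the following holds for every generic $M$. Each $\xi\in E$ has a primitive $u_\xi$ on $M_W$ which is constant on vertical leaves and vanishes at $o$. Let $u:M_W\to E^*$ be the map $y\mapsto(\xi\mapsto u_\xi(y))$. Then:
\begin{itemize}
\item[(i)] each level of $u$ carries at most $R$ ergodic invariant measures;
\item[(ii)] each non-empty closed invariant subset of a level, if it contains no cone point, carries an invariant measure.
\end{itemize}
\end{theorem}

Throughout this section $M$ is generic and $E'$ is a complement of $E$ in $W$. Constants denoted by $C$ depend only on $\cN$ and $W$.

\subsection{Good times}

\begin{lemma}\label{lem:good}
There are a compact set $\cK\subset\cN$ and constants $C,\kappa>0$, depending only on $\cN$ and $W$, and a set $\cG\subset[0,\infty)$ of lower density at least $1/2$, such that for $t\in\cG$, $\xi\in E$ and $\eta\in E'$:
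\begin{itemize}
\item[(a)] $g_tM\in\cK$ and $\|\xi\|_t+\|\eta\|_t\le C\|\xi+\eta\|_t$;
\item[(b)] $\|\xi\|_{s}\le Ce^{-\kappa(s-t)}\|\xi\|_t$ for $s\ge t$, and $\|\eta\|_{s}\le Ce^{-\kappa(t-s)}\|\eta\|_t$ for $0\le s\le t$;
\item[(c)] in every interval of $[0,\infty)$ with endpoint $t$, the proportion of times $s$ with $g_sM\notin\cK$ is at most $\vep:=\kappa/10$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $4\kappa\le1$ be the smallest positive exponent and let $\chi$ be the sum of the positive exponents. For $T>0$ let $\sigma_1(t)\ge\dots\ge\sigma_{2\ell}(t)$ be the singular values of the identity map from $(W,\|\cdot\|_t)$ to $(W,\|\cdot\|_{t+T})$. Let $J(t)$ and $J'(t)$ be its Jacobians on $E$ and $E'$. The functions
\[\Delta(t)=\log\frac{J(t)}{\sigma_{\ell+1}\cdots\sigma_{2\ell}},\qquad
\Delta'(t)=\log\frac{\sigma_1\cdots\sigma_\ell}{J'(t)}\]
are non-negative, and
\begin{equation}\label{eq:sing}
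\|\xi\|_{t+T}\le\sigma_{\ell+1}e^{\Delta}\|\xi\|_t,\qquad
\|\eta\|_{t+T}\ge\sigma_\ell e^{-\Delta'}\|\eta\|_t.
\end{equation}

By telescoping, the time averages of $\log J$ and $\log J'$ are $-\chi T$ and $\chi T$. Each $T^{-1}\log\sigma_i$ is a bounded continuous function of $g_tM$, and it converges in $L^1(\nu)$ to the $i$-th exponent as $T\to\infty$. By equidistribution, the time averages of $\Delta$ and $\Delta'$ are $o(T)$, and they do not depend on $M$.

Call $t$ \emph{bad} unless
\[g_tM\in\cK,\qquad \sigma_\ell\ge e^{3\kappa T},\qquad\sigma_{\ell+1}\le e^{-3\kappa T},\qquad\Delta,\Delta'\le\kappa T.\]
Taking $T$ and $\cK$ large, we can make the upper density of the open set of bad times as small as we like. Let $\cG$ consist of those $t$ for which bad times have proportion at most $\vep$ in every interval with endpoint $t$. By the Hardy--Littlewood maximal inequality we may assume that $\cG$ has lower density at least $1/2$. This gives (c).

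At a time which is not bad, the two factors in \eqref{eq:sing} are at most $e^{-2\kappa T}$ and at least $e^{2\kappa T}$. A time in $\cG$ is not bad. So (a) follows from the inequalities $\|\xi+\eta\|_t\ge e^{-T}\|\xi+\eta\|_{t+T}$ and $\|\xi+\eta\|_t\ge\|\xi\|_t-\|\eta\|_t$.

For (b), cross the interval between $t$ and $s$ from left to right. Jump by $T$ whenever the current time is not bad, and move continuously otherwise. Complete jumps cover all of the interval except a set of measure at most $\vep|s-t|+T$. The logarithm of the ratio to be estimated is therefore at most
\[-2\kappa\big((1-\vep)|s-t|-T\big)+\vep|s-t|+T\le-\kappa|s-t|+2T.\qedhere\]
\end{proof}

\subsection{The first integral}
Call $s$ a \emph{$\cK$-time} if $g_sM\in\cK$. For such $s$ and for $\zeta\in W$, let $P_s\zeta$ be the primitive of $\zeta$ which is harmonic on $(g_sM)_W$ and vanishes at $o$. By compactness of $\cK$,
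\begin{align}
|P_s\zeta(y)-P_s\zeta(y')|&\le C\|\zeta\|_s\,(1+d_s(y,y')),\label{eq:upper}\\
d_s(y,y')&\le C\Big(1+\max_{\|\zeta\|_s\le1}|P_s\zeta(y)-P_s\zeta(y')|\Big).\label{eq:lower}
\end{align}
For two $\cK$-times $s,s'$, the function $P_s\zeta-P_{s'}\zeta$ is $\Lambda$-invariant. Every point has a translate at bounded $d_s$-distance from $o$. Hence \eqref{eq:upper} gives
\begin{equation}\label{eq:diff}
\sup|P_s\zeta-P_{s'}\zeta|\le Ce^{2|s-s'|}\|\zeta\|_s.
\end{equation}

Fix $t\in\cG$. By (c), any two $\cK$-times on the same side of $t$ can be joined by a monotone chain of $\cK$-times $s_j$, moving away from $t$, with
\[|s_{j+1}-s_j|\le2+2\vep|s_j-t|,\]
and with all steps but the last of length at least $1$. Sum \eqref{eq:diff} along the chain and use (b), noting that $4\vep<\kappa/2$. For $\xi\in E$ we find that $P_s\xi$ converges uniformly to a primitive $u_\xi$, and that
\begin{equation}\label{eq:u}
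\sup|u_\xi-P_s\xi|\le Ce^{-\kappa(s-t)/2}\|\xi\|_t\qquad\text{for all $\cK$-times }s\ge t.
\end{equation}
For $\eta\in E'$ put $v_\eta=P_{s_*}\eta$, where $s_*$ is the first $\cK$-time. In the same way,
\begin{equation}\label{eq:v}
\sup|v_\eta-P_s\eta|\le Ce^{-\kappa(t-s)/2}\|\eta\|_t\qquad\text{for all $\cK$-times }s\le t.
\end{equation}
If $y,y'$ lie on a vertical segment, then $d_s(y,y')\to0$. Since $\|\xi\|_s\to0$, \eqref{eq:upper} shows that $u_\xi(y)=u_\xi(y')$.

\begin{proposition}\label{prop:key}
There is $D=D(\cN,W)$ with the following property. For every compact $K\subset M_W$, every sufficiently large $t\in\cG$ and every level $L$ of $u$, the $d_t$-diameter of $K\cap L$ is at most $D$.
\end{proposition}

\begin{proof}
Let $y,y'\in K\cap L$. By \eqref{eq:u}, $|P_t\xi(y)-P_t\xi(y')|\le C\|\xi\|_t$ for $\xi\in E$. The oscillation of $v_\eta$ on $K$ is at most $C_K\|\eta\|_0$, and by (b) this is at most $\|\eta\|_t$ for large $t$. So \eqref{eq:v} gives $|P_t\eta(y)-P_t\eta(y')|\le C\|\eta\|_t$ for $\eta\in E'$. Now apply (a) and \eqref{eq:lower}.
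\end{proof}

\subsection{Counting measures}
A \emph{box} at time $t$ is an embedded open rectangle in $M_W$, with horizontal and vertical sides of $d_t$-length at most $1$, which contains no cone point. Its \emph{core} is the set of its points at $d_t$-distance at least $r$ from the top and from the bottom.

By compactness of $\cK$ we can fix $r>0$ and $R$ as follows. At any $\cK$-time, the points of a ball of radius $D$ which lie on non-singular vertical leaves are covered by the cores of $R$ boxes. Near a cone point one uses boxes which have that point at the middle of a vertical side. In the original metric, a box at time $t$ has width at most $e^{-t}$ and height at most $e^t$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i) Let $m_0,\dots,m_R$ be ergodic invariant measures on a level. Choose points $y_i$ of the level which are generic in the following sense. If $\sigma$ is a vertical segment through $y_i$ growing to infinity in both directions, then
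\[\int_\sigma f\Big/\int_\sigma f_0\longrightarrow m_i(f)/m_i(f_0)\]
for all $f,f_0\in C_c(M_W)$ with $f_0\ge0$ and $m_i(f_0)>0$. If $m_i$ is conservative, such points exist by Hopf's theorem. Otherwise $m_i$ is length on a single leaf, and the assertion is clear.

By Proposition~\ref{prop:key}, two of these points, say $y_0$ and $y_1$, lie in the core of a common box for arbitrarily large $t$. Let $\sigma_0,\sigma_1$ be the vertical segments through them which cross this box. They extend at least $re^t$ in both directions, and they run parallel at distance at most $e^{-t}$. Take $f\in C_c(M_W)$ and a non-negative $f_1\in C_c(M_W)$ equal to $1$ near the support of $f$. Uniform continuity gives
\[\int_{\sigma_0}f-\int_{\sigma_1}f=o\Big(\int_{\sigma_0}f_1\Big).\]
Fix $f_0\ge0$ with $m_0(f_0),m_1(f_0)>0$. It follows that $\int_{\sigma_1}f/\int_{\sigma_0}f_0\to m_0(f)/m_0(f_0)$ for every $f$, including $f=f_0$. Hence $m_1$ is proportional to $m_0$.

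(ii) Let $Y$ be the set and let $y\in Y$. Let $\mu_n$ be length on the vertical segment of radius $T_n\to\infty$ about $y$. Exhaust $M_W$ by compact sets $K_j\subset\operatorname{int}K_{j+1}$ with $y\in\operatorname{int}K_1$. Passing to a subsequence, assume that $\mu_n(K_{j+1})/\mu_n(K_j)$ has a limit in $[1,\infty]$ for every $j$.

We claim that only finitely many of these limits are infinite. If not, we may thin out the exhaustion so that all are infinite. Fix a large $t\in\cG$ and cover $K_{2R+3}\cap Y$ by the cores of $R$ boxes. Let $\mathcal A_j$ be the set of those boxes whose cores meet $K_j\cap Y$. These sets are non-empty and increasing, so $\mathcal A_j=\mathcal A_{j+2}$ for some $j\le2R+1$.

Let $k_n$ be the number of passages of the $n$-th segment through boxes of $\mathcal A_j$. Then $\mu_n(K_{j+2})\le e^tk_n$. Each complete passage comes within $e^{-t}$ of $K_j$. Since $t$ is large, it spends a definite time $\delta>0$ in $K_{j+1}$. At most $2R$ passages are incomplete, and at most $R$ take place simultaneously. Thus
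\[\mu_n(K_{j+1})\ge\delta(k_n-2R)/R.\]
Also $\mu_n(K_{j+1})$ is bounded below. So $\mu_n(K_{j+2})/\mu_n(K_{j+1})$ is bounded, which is a contradiction.

Consequently, for some $j$ the measures $\mu_n/\mu_n(K_j)$ are bounded on every compact set. A subsequence converges to a non-zero Radon measure on $Y$. If $\mu_n(K_j)\to\infty$, the ends of the segments are negligible and the limit is invariant. Otherwise the limit is a multiple of length on the whole leaf, which is also invariant.
\end{proof}

\begin{remark}
The proof of (ii) applies to any $y\in Y$ and any $T_n\to\infty$. So on a strictly ergodic subset of a level, the two-sided ratio ergodic theorem for functions in $C_c$ holds at \emph{every} point.
\end{remark}

\section{Typical trajectories}\label{sec:traj}

\begin{theorem}\label{thm:traj}
For $\nu$-almost every $M$ and almost every $p\in M_W$, the closure of the vertical leaf of $p$ is strictly ergodic.
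\end{theorem}

The following criterion will also be used in Section~\ref{sec:levels}.

\begin{lemma}\label{lem:crit}
Let $Y\subset M_W$ be a closed invariant set without cone points. Let $s,S,\delta>0$, let $t_k\to\infty$, and let $Y_k\subset Y$ be compact. Denote by $J_k(q)$ the horizontal segment of $d_{t_k}$-radius $s$ about $q$. Suppose that for every compact $K$, all large $k$ and all $q\in K\cap Y$, the segment $J_k(q)$ contains no cone point and:
\begin{itemize}
\item[(a)] the vertical segment of $d_{t_k}$-radius $S$ about any point of $Y_k$ meets $J_k(q)$;
\item[(b)] the upward segments of $d_{t_k}$-length $\delta$ starting in $J_k(q)\cap Y$ are disjoint and lie in $Y_k$.
\end{itemize}
Then every leaf of $Y$ is dense in $Y$, and $Y$ carries at most one invariant measure.
\end{lemma}

\begin{proof}
By (b), any $p\in Y$ lies in $Y_k$ for large $k$. By (a), its leaf passes within $se^{-t_k}$ of any given $q\in Y$. This proves density.

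For any invariant measure $m$ on $Y$, conditions (a) and (b) give
\[\delta e^{t_k}\,m^\perp(J_k(q))\le m(Y_k)\le2Se^{t_k}\,m^\perp(J_k(q)).\]
So for two such measures $m_1,m_2$, the ratios $m_1^\perp(J_k(q))/m_2^\perp(J_k(q))$ at any two points $q\in Y$ eventually differ by a factor at most $(2S/\delta)^2$. If $m_1$ and $m_2$ were mutually singular, the differentiation theorem on horizontal segments would give a point where the ratio tends to $0$ and a point where it tends to $\infty$. Hence there is at most one ergodic measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traj}]
The flow $(g_t)$ acts on the space of pairs $(M,p)$, where $p$ is taken modulo $\Lambda$. It preserves the probability measure given by $\nu$ and area. It changes neither the vertical leaves nor the partition into levels of $u$. The functions used below are measurable, since their sublevel sets belong to the $\sigma$-algebra generated by analytic sets.

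\emph{Step 1: the level of $p$ almost surely contains no cone point.} Only countably many levels contain cone points, so it suffices to show that levels have zero area. Let $f(M,p)$ be the proportion of the horizontal unit segment centred at $p$ on which $u=u(p)$. Almost every point of a level of positive area is a horizontal density point of that level. At such points $f(g_tM,p)\to1$. By Poincar\'e recurrence, $f(M,p)=1$ at almost all of them. But $f=1$ means that $u$ is constant on a segment, which Lemma~\ref{lem:easy} forbids.

\emph{Step 2: minimality.} Let $Y$ be the closure of the leaf of $p$. Consider the ergodic invariant measures on the level of $p$ whose supports do not contain $p$. Let $Y'$ be the union of these supports. By Theorem~\ref{thm:finite}(i) the union is finite. So $Y'$ is closed and invariant, and it does not contain $p$.

Let $\rho(M,p)\in(0,\infty]$ be the distance from $p$ to $Y'$ along the horizontal leaf of $p$. Since $\rho(g_tM,p)=e^t\rho(M,p)$, recurrence gives $\rho=\infty$ almost surely. The set $Y'$ is the same for all points of the vertical leaf of $p$. By Fubini's theorem we may assume that $\rho=\infty$ at almost every point of this leaf. Then the leaf cannot accumulate on $Y'$, that is, $Y\cap Y'=\emptyset$.

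By Theorem~\ref{thm:finite}(ii), any non-empty closed invariant subset of $Y$ contains the support of an ergodic invariant measure. This support is not part of $Y'$, so it contains $p$. Hence every leaf of $Y$ is dense in $Y$.

\emph{Step 3: uniqueness.} Let $B(r)$ be the closed ball of radius $r$ about $p$. Choose $s\le1$ such that the square of half-side $s$ about each $q\in Y\cap B(D)$ is embedded and contains no cone point. By Step 2 and compactness, there is $S$ with the following property. The vertical segment of radius $S$ about any point of $Y\cap B(D+2)$ meets the horizontal segment of radius $s$ about any $q\in Y\cap B(D)$. Let $A(M,p)$ be the least integer such that one can take $s\ge1/A$ and $S\le A$.

By Birkhoff's theorem, for almost every $(M,p)$ there is $A_0$ such that the times $t$ with $A(g_tM,p)\le A_0$ have density greater than $1/2$. So there are such times $t_k\to\infty$ in $\cG$. Let $s_k\in[1/A_0,1]$ be the corresponding values of $s$. Let $Y_k$ be the intersection of $Y$ with the closed $d_{t_k}$-ball of radius $D+2$ about $p$.

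By Proposition~\ref{prop:key}, each compact part of $Y$ eventually lies within $d_{t_k}$-distance $D$ of $p$. So conditions (a) and (b) of Lemma~\ref{lem:crit} hold with $S=A_0$, $\delta=1/A_0$ and radii $s_k$. The proof of that lemma is unchanged when the radius depends boundedly on $k$. Existence of an invariant measure is given by Theorem~\ref{thm:finite}(ii).
\end{proof}

\section{Typical levels}\label{sec:levels}

\begin{theorem}\label{thm:levels}
Suppose that $\dim W=2$ and that $\cN$ contains a periodic orbit of $(g_t)$ whose monodromy on $W$ is trivial. Then for every generic $M\in\cN$, the level $u^{-1}(c)$ is strictly ergodic for all $c$ in a residual subset of $E^*\cong\R$ of full Lebesgue measure.
\end{theorem}

Let $X\in\cN$. A \emph{straightening} of $X$ is a map $\Phi=(u,v):X_W\to\R^2$ with the following properties. The functions $u,v$ are primitives of independent classes $\xi,\eta\in W$ and vanish at $o$. The function $u$ is constant on vertical leaves, and $v$ is constant on horizontal leaves.

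Such a map is proper, and it is equivariant with respect to a lattice of $\R^2$. If $X$ has no vertical or horizontal saddle connection, then $u$ and $v$ are unique up to factors by Lemma~\ref{lem:easy}.

For a generic $M$ fix non-zero $\xi\in E$ and $\eta\in E'$, and put
\[\Phi_t=\big(u_\xi/\|\xi\|_t,\ v_\eta/\|\eta\|_t\big).\]
We compare nearby surfaces by piecewise affine maps with derivative close to the identity.

\begin{lemma}\label{lem:limit}
If $t_k\in\cG$, $t_k\to\infty$ and $g_{t_k}M\to X$, then a subsequence of $(\Phi_{t_k})$ converges locally uniformly to a straightening of $X$. Such limits $X$ form a set of positive $\nu$-measure, and $\nu$-almost every surface has a straightening.
\end{lemma}

\begin{proof}
Let $t\in\cG$ be large. By \eqref{eq:u}, \eqref{eq:v} and Lemma~\ref{lem:good}(c), the two components of $\Phi_t$ are approximated within $Ce^{-\kappa S/2}$ by normalized harmonic primitives at $\cK$-times in $[t+S,t+2S]$ and $[t-2S,t-S]$ respectively. For fixed $S$ these are equicontinuous in $d_t$. So the maps $\Phi_{t_k}$ are equicontinuous, and we may pass to a limit $(u,v)$. The limit classes are independent by Lemma~\ref{lem:good}(a), and $u$ is constant on vertical leaves.

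A horizontal segment of $d_t$-length $1$ has $d_s$-length at most $1$ for $s\le t$. By \eqref{eq:upper}, \eqref{eq:v} and Lemma~\ref{lem:good}(b), the second component of $\Phi_t$ varies along it by at most $Ce^{-\kappa S/2}$. So $v$ is constant on horizontal leaves.

The set of limits is closed. By equidistribution its measure is at least the lower density of $\cG$. Having a straightening is a $(g_t)$-invariant property, so the last assertion follows from ergodicity.
\end{proof}

Call $z=(z_1,z_2)\in\R^2$ \emph{linked} if:
\begin{itemize}
\item the sets $\{u=z_1\}$ and $\{v=z_2\}$ contain no cone point;
\item for all $p,q\in\Phi^{-1}(z)$, the vertical leaf of $p$ meets the horizontal leaf of $q$.
\end{itemize}

\begin{lemma}\label{lem:unb}
Let $X$ have a straightening and no vertical or horizontal saddle connection. For almost every $z\in\R^2$ and every $p\in\Phi^{-1}(z)$, the function $v$ is unbounded above and below on the vertical leaf of $p$. The same holds for $u$ on the horizontal leaf of $p$.
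\end{lemma}

\begin{proof}
Discarding countably many lines, we may assume that the leaves are non-singular. Suppose that $v\le v(p)+A$ on the vertical leaf of $p$. Decompose $X$ into closed zippered rectangles over a short horizontal segment $I$, and let $Q$ be a lifted rectangle containing $p$. The leaf of $p$ crosses $Q$, so $v$ takes on it all the values in $v(Q)$. Hence
\[\Phi(p)\in u(Q)\times[\max v(Q)-A,\ \max v(Q)].\]
Modulo the lattice there are boundedly many such sets. The area of each is at most $A$ times the oscillation of $u$ on a lift of $I$, and this tends to $0$ with the length of $I$. So for each $A$ these points $\Phi(p)$ form a null set. The other three cases are symmetric.
\end{proof}

\begin{proposition}\label{prop:link}
Under the hypotheses of Theorem~\ref{thm:levels}, for $\nu$-almost every $X$, almost every $z\in\R^2$ is linked.
\end{proposition}

\begin{proof}
The property is invariant under $(g_t)$ and under rescaling. So it suffices to prove it on a set of positive measure in the cone over $\cN$.

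\emph{Step 1: coordinates near the periodic orbit.} Let $X_*$ lie on the periodic orbit. Taking a multiple of the period, assume that the associated pseudo-Anosov map fixes the separatrices. Decompose $X_*$ into zippered rectangles $Q_i$ over a segment $I$ of a horizontal separatrix, as in \cite{Ve}. We use the same letters for the lift of $I$ which starts at $o$ and for the rectangles standing on it. Let $I+n_i$ contain the top of $Q_i$.

Near $X_*$ the cone over $\cN$ has linear coordinates $(\alpha,\beta)$, the real and the imaginary periods. In these coordinates the measure is equivalent to Lebesgue measure. The decomposition persists on a product $\cU^+\times\cU^-$ of small open cones. The widths of the rectangles depend only on $\alpha$. Their heights, and the gluings of their vertical sides, depend only on $\beta$.

Following the orbit for one period gives a linear map $(\alpha,\beta)\mapsto(\Psi_+\alpha,\Psi_-\beta)$. The dilatation of a pseudo-Anosov map is a simple dominant eigenvalue on cohomology. So we may assume that
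\[\Psi_+^{-1}\cU^+\subset\cU^+,\qquad\Psi_-\cU^-\subset\cU^-.\]
If $\Psi_+^k\alpha\in\cU^+$, then the surface $(\alpha,\beta)$ has a second decomposition, into rectangles $Q_j^k$ over a shorter initial segment of $I$. These are the standard rectangles of $(\Psi_+^k\alpha,\Psi_-^k\beta)$. The sets
\[D^k_{ij}=\{n\in\Lambda:\ Q_j^k\text{ passes through }Q_i+n\}\]
are the same as on $X_*$.

\emph{Step 2: the sets $D_{ij}^k$ contain large balls.} The monodromy on $W$ is trivial, so $Q_j^k$ has the same displacement $n_j$ as $Q_j$. Therefore
\[D_{ij}^{k+k'}\supset D^k_{ii'}+D^{k'}_{i'j}.\]
For large $k_0$ all the sets $D_{ij}^{k_0}$ are non-empty. Moreover, the differences of elements of $D_{11}^{k_0}$ generate $\Lambda$. Indeed, the first return loops to the base of $Q_1$ generate homology, and every long vertical segment contains all of them. Iterated sums of a finite set whose differences generate $\Lambda$ contain arbitrarily large balls of $\Lambda$. So for every $\rho$ there are $k$ and $w\in\Lambda$ such that
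\begin{equation}\label{eq:ball}
D^k_{ij}\supset\{n\in\Lambda:|n-w|\le\rho\}\qquad\text{for all }i,j.
\end{equation}

\emph{Step 3: bounds independent of $k$.} Normalize straightenings so that $\xi$ and $\eta$ have length one in a fixed norm on $W$. The line $\R\xi$ and the maximum of $|u|$ on $\bigcup Q_i$ depend only on $\alpha$. The line $\R\eta$ and the maximum of $|v|$ on $\bigcup Q_i$ depend only on $\beta$.

By Lemma~\ref{lem:limit} and Fubini's theorem, there are sets $\mathcal P^\pm\subset\cU^\pm$ of positive measure and a constant $C_0$ as follows. On $\mathcal P^+\times\mathcal P^-$ both maxima are at most $C_0$, and the angle between the two lines is at least $1/C_0$. For every $k$ the set $\Psi_+^{-k}\mathcal P^+\times\mathcal P^-$ has positive measure. Since the monodromy is trivial, almost every surface in this set satisfies the same angle bound, and
\begin{equation}\label{eq:pos}
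|u-\xi(n')|\le C_0\ \text{ on }Q_j^k+n',\qquad|v-\eta(n)|\le C_0\ \text{ on }Q_i+n.
\end{equation}
Enlarge $C_0$ so that it also bounds the change of $\xi(n)$ and $\eta(n)$ between adjacent rectangles of the first decomposition. The displacements $n_j$ are the same for both decompositions. So $C_0$ bounds the change of $\eta(n')$ between consecutive rectangles $Q_j^k+n'$ along a vertical leaf.

Choose $\rho$, depending only on $C_0$, such that $|\xi(n)|,|\eta(n)|\le2C_0$ implies $|n|\le\rho$. Then fix $k$ and $w$ as in \eqref{eq:ball}.

\emph{Step 4: crossing.} Take a surface as in Step 3. Take $z$ as in Lemma~\ref{lem:unb}, outside the countably many lines through images of cone points. Let $p,q\in\Phi^{-1}(z)$.

The vertical leaf of $p$ crosses a sequence of rectangles $Q^k_j+n'$. Along it $\eta(n')-v$ is bounded. So $\eta(n')$ is unbounded above and below, and it moves by steps of size at most $C_0$. Using \eqref{eq:pos}, we find one of these rectangles with
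\[|\xi(n')-z_1|\le C_0,\qquad|\eta(n')-z_2+\eta(w)|\le C_0.\]
In the same way, the horizontal leaf of $q$ crosses a rectangle $Q_i+n$ with
\[|\eta(n)-z_2|\le C_0,\qquad|\xi(n)-z_1-\xi(w)|\le C_0.\]
Thus $|n-n'-w|\le\rho$. By \eqref{eq:ball}, the rectangle $Q_j^k+n'$ passes through $Q_i+n$. So the leaf of $p$ crosses $Q_i+n$ from bottom to top, while the leaf of $q$ crosses it from side to side. The two leaves meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
By Lemma~\ref{lem:limit} and Proposition~\ref{prop:link}, we can choose $t_k\in\cG$ such that $(g_{t_k}M,\Phi_{t_k})$ converges to $(X,\Phi)$, where $X$ has no vertical or horizontal saddle connection and almost every $z$ is linked. Write $\Phi_k=\Phi_{t_k}$. Let $\Gamma_k\to\Gamma$ be the corresponding lattices in $\R^2$.

Let $z$ be linked. The fibre $\Phi^{-1}(z)$ is compact, and a crossing of two non-singular segments persists under perturbation. So there are $\epsilon_z,S,\delta>0$ such that the following holds in the metric $d_{t_k}$, for all large $k$ and all $p,q\in\Phi_k^{-1}(\overline B(z,3\epsilon_z))$:
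\begin{itemize}
\item the horizontal segment of radius $S$ about $q$ is the base of an embedded rectangle of height $\delta$ without cone points;
\item this segment meets the vertical segment of radius $S$ about $p$.
\end{itemize}
By equicontinuity we may also assume that $\Phi_k$ varies by less than $\epsilon_z$ along vertical segments of length $\delta$.

Let $L=\{u_\xi=c\}$ contain no cone point, and put $z_k(c)=(c/\|\xi\|_{t_k},0)$. On each compact part of $L$, the difference $\Phi_k-z_k(c)$ tends to $0$ uniformly. Suppose that for some linked $z$,
\begin{equation}\label{eq:hit}
z_k(c)\in B(z,\epsilon_z)+\gamma_k\quad\text{with }\gamma_k\in\Gamma_k,\quad\text{for infinitely many }k.
\end{equation}
Along these $k$, Lemma~\ref{lem:crit} applies with $s=S$ and
\[Y=L,\qquad Y_k=L\cap\Phi_k^{-1}\big(\overline B(z,3\epsilon_z)+\gamma_k\big).\]
Together with Theorem~\ref{thm:finite}(ii), it shows that $L$ is strictly ergodic.

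It remains to check \eqref{eq:hit} for most $c$. By the horizontal version of Lemma~\ref{lem:easy}, the second coordinates of the vectors of $\Gamma$ are dense in $\R$. So the horizontal linear flow on $\R^2/\Gamma$ is uniquely ergodic. As $c$ runs over an interval, $z_k(c)$ runs over a horizontal segment whose length tends to infinity. These segments therefore equidistribute in the tori $\R^2/\Gamma_k\to\R^2/\Gamma$.

Given $\tau>0$, finitely many balls $B(z,\epsilon_z)$ cover more than a proportion $1-\tau$ of $\R^2/\Gamma$. Hence \eqref{eq:hit} holds on a proportion at least $1-\tau$ of any interval, and so it holds for almost every $c$. For a single linked $z$, condition \eqref{eq:hit} defines a $G_\delta$ set, and equidistribution shows that this set is residual.
\end{proof}

\section{Maharam measures}\label{sec:Mah}

In this section $M$ is any compact translation surface and $V\ne0$ is any rational subspace of $H^1(M,\R)$.

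\begin{theorem}\label{thm:Mah}
Suppose that $t_k\to\infty$, that $g_{t_k}M$ converges to a surface $X$ without vertical saddle connections, and that $\sup_k\|\zeta\|_{t_k}<\infty$ for each $\zeta\in V$. Then for each $\chi\in V$ there is exactly one invariant measure $m_\chi$ on $M_V$ with
\[m_\chi(\,\cdot+n)=e^{\chi(n)}m_\chi\qquad(n\in\Lambda_V).\]
These are precisely the ergodic invariant measures.
\end{theorem}

\begin{proof}
Passing to a subsequence, we may assume that the identifications of $g_{t_k}M$ with $X$ send an integer basis of $V$ to fixed classes on $X$. Take zippered rectangles $Q_i$ and $Q_j'$ on $X$ over initial segments $I\supset I'$ of a horizontal separatrix, and lift them as before. Let $N_{ij}(d)$ be the number of passages of $Q'_j$ through $Q_i+d$, and put $D_{ij}=\{d:N_{ij}(d)>0\}$. As in Step 2 above, we can take $I'$ so short that the differences of elements of each $D_{ij}$ generate $\Lambda_V$.

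For large $k$ the same configuration exists on $g_{t_k}M$. Passing to a further subsequence, we obtain nested segments
\[I_1\supset I_1'\supset I_2\supset I_2'\supset\cdots\]
on one separatrix of $M$. The rectangles over $I_k$ cut each lift of $I_1$ into intervals, which we call \emph{floors} of order $k$. These partitions refine one another, and their mesh tends to $0$. For an invariant measure $m$ let $m[Q]$ be the transverse mass of a rectangle $Q$; it equals the mass of each of its floors. For every order $k$,
\begin{equation}\label{eq:rec}
m[Q_i+n]=\sum_j\sum_{d\in D_{ij}}N_{ij}(d)\,m[Q_j'+n-d].
\end{equation}

Let $m$ be ergodic. Let $H$ be the group of those $e\in\Lambda_V$ for which $m(\,\cdot+e)$ is proportional to $m$, and suppose that $H\ne\Lambda_V$. For each $d\in D_{ij}$ there is then $d'\in D_{ij}$ with $e=d'-d\notin H$. By \eqref{eq:rec},
\[m[Q_j'+n-d]\le m[Q_i+n+e].\]
So there are a finite set $\mathcal E$ disjoint from $H$ and a constant $C$, both independent of $k$, with
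\[m[Q_i+n]\le C\sum_{e\in\mathcal E}m[Q_i+n+e].\]
The floors generate the Borel sets, so $m\le C\sum_{e\in\mathcal E}m(\,\cdot+e)$. This is impossible, because every term on the right is singular with respect to $m$. Hence $H=\Lambda_V$, and $m$ is a Maharam measure.

Now fix $\chi$. For a measure with multiplier $e^\chi$, equation \eqref{eq:rec} reads
\[m[Q_i]=\sum_jB_{ij}\,m[Q_j'],\qquad B_{ij}=\sum_dN_{ij}(d)e^{-\chi(d)}>0.\]
So the vector of masses of order $k$ is obtained from that of order $k+1$ by a non-negative matrix followed by the fixed positive matrix $B$. By contraction of the Hilbert metric, there is exactly one compatible sequence of positive vectors, up to a factor. This proves uniqueness.

Conversely, this sequence assigns compatible masses to all floors. Each $D_{ij}$ has at least two elements. So a floor of order $k+1$ has at most a fixed fraction, smaller than $1$, of the mass of the floor of order $k$ containing it. The masses therefore define a non-atomic measure on the lifts of $I_1$. It is invariant under the return map, because floors of one rectangle have equal masses and the masses of the top floors in any fixed lift tend to $0$. This gives $m_\chi$.

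The ergodic decomposition of $m_\chi$ is an integral of measures $m_{\chi'}$. Evaluating it on the translates of a fundamental domain gives a probability measure $\pi$ on $V$ with
\[e^{\chi(n)}=\int e^{\chi'(n)}\,d\pi(\chi')\qquad\text{for all }n.\]
Comparing $n$ and $2n$ shows that $\pi$ is the point mass at $\chi$. So $m_\chi$ is ergodic.
\end{proof}

\section{Periodic billiards}\label{sec:bil}

\subsection{Intermediate covers}
Let $M$ be generic, and let $V\subset W$ be a rational subspace with $V+E=W$. The deck group $\Lambda_0$ of $M_W\to M_V$ consists of the elements of $\Lambda$ which annihilate $V$. Restriction to $E$ is injective on $\Lambda_0\otimes\R$. So $\Lambda_0$ is a discrete subgroup of $E^*$, and $u$ descends to a first integral
\[F:M_V\to E^*/\Lambda_0.\]
The covering map sends each level of $u$ homeomorphically onto a level of $F$, and it commutes with the flows. Hence Theorems \ref{thm:finite}, \ref{thm:traj} and \ref{thm:levels} also hold on $M_V$, with $F$ in place of $u$.

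By Lemma~\ref{lem:easy}, $E$ contains no non-zero rational class. So $V+E=W$ holds whenever $W$ is a direct sum of bundles of rank two satisfying \eqref{eq:H} and $V$ contains a non-zero rational class from each summand.

\subsection{Typical directions}
Rescaling the axes, we may assume that $a=2h=1$. By \cite[\S\S2--3]{FU2}, the band unfolds to a $\Z$-cover of the surface $M(0,\lambda)$. Here $M(z)$ is made of two unit square tori glued along the slit from $-z$ to $z$.

Let $W$ be the part of $H^1$ which is anti-invariant under the exchange of the two tori. It has rank two, and the cover is defined by an integer class $\gamma\in W$. By \cite{Ba}, the exponents of $W$ are $\pm1/2$ for every orbit closure of such surfaces. So \eqref{eq:H} holds. The cone points correspond to the tips of the barriers.

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $\cN$ be the orbit closure of $M(0,\lambda)$. By \cite{CE}, almost every direction is generic. Parts (i) and (ii) follow from Theorem~\ref{thm:finite} and the preceding subsection. The map $F$ is onto, because a primitive of a non-zero class is onto $\R$.

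For (iii) we need a periodic orbit with trivial monodromy. For rational $\lambda$, \cite[Lemmas 5.3 and 5.5]{FU2} give a hyperbolic matrix which fixes $M(0,\lambda)$ and acts on $W$ by $\pm\mathrm{id}$. Its square gives the required orbit. For irrational $\lambda$, the $SL(2,\Z)$-orbit of $(0,\lambda)$ is dense in the torus, and $gM(z)=M(gz)$ for $g\in SL(2,\Z)$. So $\cN$ contains the rational examples. Now apply Theorem~\ref{thm:levels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wind}]
By \cite{DHL}, the wind-tree table unfolds to a $\Z^2$-cover of a surface of genus five, which is a fourfold cover of an L-shaped surface in $\mathcal H(2)$. Over the locus of these fourfold covers there are two flat rational symplectic bundles $W_1,W_2$ of rank two, with the following properties. The $\Z^2$-cover is defined by one class in each. Their exponents are $\pm2/3$ on every orbit closure. The first assertion follows from Theorem~\ref{thm:finite} with $W=W_1\oplus W_2$.

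The conclusion of Theorem~\ref{thm:traj} depends only on the vertical foliation, hence locally only on the real periods up to scale. For rational parameters the orbit of the surface is closed. So the conclusion holds for almost every $\theta$.

For the statements about almost every table, take for $\cN$ the whole locus of fourfold covers, respectively of doubled slit tori. Up to a linear change of coordinates, the real periods of the rotated surfaces are
\[(\sin\theta,\,a\sin\theta,\,\cos\theta,\,b\cos\theta)\qquad\text{and}\qquad(\sin\theta,\,\cos\theta,\,\lambda\cos\theta).\]
Off the coordinate directions, these formulas give local coordinates on the projective space of real periods of $\cN$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Exceptional directions}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Let $M=M(0,\lambda)$.

Suppose first that $\lambda$ is rational. Consider the slopes
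\[[0;B(\lambda),n_1,B(\lambda),n_2,\dots]\]
of \cite[Theorem 5.1]{FU2}, with $(n_k)$ bounded. By the proofs of Theorems 3.1 and 5.6 in that paper, after each block the geodesic is a bounded linear image of $M$, and $\gamma$ is preserved up to sign. The blocks take bounded time. So both the geodesic and $\|\gamma\|_t$ are bounded. A limit point of a bounded geodesic has no vertical saddle connection, so Theorem~\ref{thm:Mah} applies. The proof of \cite[Proposition 5.2]{FU2} gives dimension greater than $1/2$ using bounded sequences only.

We turn to the residual set. We claim that for every $\lambda$ there are a compact set $\mathcal C$ of surfaces and a constant $A$ with the following property. For every arc of directions there are arbitrarily large $t$, and $\theta$ in the arc, such that $g_tr_\theta M\in\mathcal C$ and the Hodge norm of $\gamma$ on this surface is at most $A$.

For rational $\lambda$, the elements of the Veech group acting on $W$ by $\pm\mathrm{id}$ form an infinite normal subgroup of a lattice. Its limit set is the whole circle. Writing its elements as $r\,g_t\,r_\theta$, with $r$ a rotation, proves the claim.

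For irrational $\lambda$ we use the notation of \cite{FU2}, where $h^\pm$ are the two elementary unipotent matrices. By symmetry it suffices to treat an arc containing $g(\R_+^2)$, where $g\in SL(2,\Z)$ is a positive matrix. The proof of \cite[Lemma 4.2]{FU2} prolongs $g$ by a word
\[(h^+)^ih^-h^+(h^-)^jh^+h^-(h^+)^l\]
which acts on homology by $(h^+)^{i'-j'+l'}$. In that proof, once $i'$ is fixed, $j'$ may be taken arbitrarily large, and then $l'$ may be any positive integer \cite[Lemma 3.4]{FU2}. So every integer power of $h^+$ can be obtained. The symmetries of \cite[Lemma 3.2]{FU2} remove the sign condition on the starting point, and they also give every power of $h^-$.

Hence $g$ can be prolonged to an arbitrarily long positive word acting by $\pm\mathrm{id}$. As at the end of the same proof, a final power of $h^-$ preserves $\gamma$ and brings the second coordinate of the slit into $[1/6,1/3]$. For the resulting matrix $g'$, the surface $g'^{-1}M$ lies in a fixed compact set, and the norm of $\gamma$ on it is bounded. The most contracted direction of $g'^{-1}$ lies in $g(\R_+^2)$. This proves the claim.

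On surfaces of $\mathcal C$, the number of saddle connections of length at most $L$ is uniformly $O(L^2)$ by \cite{Ma1}. Let $n_s$ be the horizontal shear by $s\in[-1,1]$. For a saddle connection with holonomy $\sigma$ and small $c>0$, the set of $s$ with $|\Re(n_s\sigma)|<c|n_s\sigma|^{-2}$ has measure $O(c|\sigma|^{-3})$. So we can fix $c$ such that each $X\in\mathcal C$ has a shear $n_sX$ on which
\[|\Re\sigma|\ge c|\sigma|^{-2}\quad\text{for all saddle connections }\sigma.\]
The closure $\mathcal C'$ of the set of these sheared surfaces is compact, and none of its points has a vertical saddle connection.

Up to an error $o(1)$, a shear of $g_tr_\theta M$ is realized by changing $\theta$ by $O(e^{-2t})$. Hence there is $A'$ such that, for each $k$, the following open set of directions is dense: those $\theta$ for which, at some time $t>k$, the surface $g_tr_\theta M$ is within distance less than $1/k$ of $\mathcal C'$ and the norm of $\gamma$ on it is less than $A'$. Theorem~\ref{thm:Mah} applies to every direction in the intersection of these sets.
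\end{proof}

\end{document}
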